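\documentclass{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{definition}{Definition}
\newtheorem*{notation}{Conventions}
\newtheorem*{thm}{Theorem}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ker}{Ker}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Fp}{\mathbb F_p}

\begin{document}
\title{Ascending HNN extensions of finitely generated good groups are good}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A group is good if its cohomology with finite coefficients agrees with that of its profinite completion. Let $G$ be a good group, $\phi:G\to G$ an endomorphism, and $G\ast_{\phi}$ the resulting ascending HNN extension. We prove that $G\ast_{\phi}$ is good whenever $G$ is finitely generated, and also, with no finiteness assumption on $G$, whenever $G\ast_{\phi}$ is finitely presented. An example shows that finite generation of $G\ast_{\phi}$ is not enough. For an arbitrary base group $G$, we give a necessary and sufficient condition for an extension $G\ast_\phi$ of type ${\rm FP}_\infty$ to be good.
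\end{abstract}

\section{Introduction}

Every endomorphism $\phi$ of a group $G$ determines an {\it ascending HNN extension}
$$G\ast_{\phi}=\langle G, t \ |\  t^{-1}gt = \phi(g)\ \mbox{for all}\ g\in G\rangle.$$
Following J-P. Serre \cite[I.2.6]{serre}, we call a group $H$ {\it good} if the map $H^n(\hat H,A)\to H^n(H,A)$ induced by profinite completion is bijective for every $n\geq 0$ and every finite $H$-module $A$. K. Lorensen \cite{poly} proved that $G\ast_\phi$ is good when $G$ is virtually polycyclic. The purpose of this paper is to remove all structural assumptions on the base group.

\begin{thm}
Let $G$ be a good group and $\phi:G\to G$ an endomorphism. Suppose either that $G$ is finitely generated or that $G\ast_\phi$ is of type ${\rm FP}_2$ (for instance, finitely presented). Then $G\ast_\phi$ is good.
\end{thm}

\noindent Neither $G$ nor $G\ast_\phi$ is required to be residually finite, and the statement also holds dimension by dimension (Theorem 3.7). It applies, for example, to every endomorphism of a right-angled Artin group, of a virtually compact special group, or of a poly-(finitely generated free) group.

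To our knowledge, the earlier results on strictly ascending extensions all concern particular kinds of base group. Besides the polycyclic case, \cite{poly} treats residually finite solvable minimax groups. Free base groups of finite rank were handled by F. Grunewald, A. Jaikin-Zapirain, A. Pinto and P. Zalesskii \cite{def}. In dimension two, Lorensen \cite{lorensen} dealt with base groups having a $\phi$-invariant normal series whose factors are finite, polycyclic or free of finite rank; see \cite{rk} for recent applications of that paper. The general combination theorem for efficient graphs of groups \cite{bianchi} is not available here, because the base of a strictly ascending extension is never closed in the profinite topology. W. Cohen and J. Wykowski \cite{cw} have analysed the inefficient splittings of generalized Baumslag--Solitar groups. They show that $BS(2,4)$ is not good, so the word ``ascending'' cannot be omitted from our theorem. Finally, for an automorphism of a finitely generated group with finite cohomology groups, the theorem is a case of Serre's result on extensions \cite[I.2.6, Exercise 2]{serre}. Our second alternative shows that, when the quotient is $\Z$ and the extension is finitely presented, Serre's finiteness hypotheses on the kernel are superfluous.

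As in \cite{poly}, we start from the decomposition $G\ast_\phi=N\rtimes\langle t\rangle$, where $N$ is a direct limit of copies of $G$. The difficulty is that a subgroup of finite index on which a cohomology class vanishes need not be normalized by any nontrivial power of $t$. We overcome this with symbolic dynamics. A Baire category argument shows that all the classes in $H^q(N,A)$ come from finite groups of bounded order. By an observation of D. Silver and S. Williams \cite{sw}, the homomorphisms from $N$ to a finite group form a shift of finite type. Hence $H^q(N,A)$ is a continuous image of such a shift. In Section 2 we show that this forces the dual homology group to be a finitely generated module. In Section 3 we use that finiteness to replace an arbitrary finite quotient of $N$ by a periodic one, and so to prove the theorem.

Two questions then arise: what happens if $G$ is not good, and can ``finitely presented'' be weakened to ``finitely generated''? Both are addressed in Section 4.

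\begin{thm}
(i) Let $G$ be any group and $\phi$ an endomorphism such that $G\ast_\phi$ is of type ${\rm FP}_\infty$. Then $G\ast_\phi$ is good if and only if each of its cohomology classes of positive degree with finite coefficients pulls back to zero on some subgroup of finite index in $G$.

(ii) There is a good group $G$ with an automorphism $\phi$ such that $G\ast_\phi$ is finitely generated but not good.
\end{thm}

\begin{notation}{\rm
A cohomology class {\it vanishes on} a subgroup if its restriction to that subgroup is zero.

If $F$ is a finite group, $\Hom(H,F)$ carries the topology of pointwise convergence, in which it is compact and Hausdorff.

Let $A$ be a finite $H$-module with action $\omega:H\to\Aut(A)$. A class $\alpha\in H^q(H,A)$ is {\it inflated from} the finite group $F$ if there are an action $\rho:F\to\Aut(A)$, a class $c\in H^q(F,A)$ and a homomorphism $x:H\to F$ such that $\rho x=\omega$ and $x^*c=\alpha$. The classes inflated from finite groups make up the image of $H^q(\hat H,A)$.

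We write $A^\vee=\Hom(A,\mathbb Q/\Z)$. If $V$ is a vector space over $\Fp$, then $V^*$ is its dual, with the topology of pointwise convergence. Standard facts about the cohomology of groups may be found in \cite{brown}.}
\end{notation}

\section{Shifts of finite type}

The main aim of this section is to show that an $\Fp[s^{\pm1}]$-module is finitely generated if its dual is an equivariant continuous image of a shift of finite type.

Let $E$ be a finite set, and define the shift $\sigma$ on $E^{\Z}$ by $(\sigma x)_i=x_{i+1}$. Write $x_{[i,j]}$ for the word $x_i\cdots x_j$. A compact space equipped with a homeomorphism is a {\it shift of finite type} if it is equivariantly homeomorphic to
\begin{equation}\label{sft}
X=\{x\in E^{\Z}\ |\ x_{[i-w,i+w]}\in\mathcal L\ \mbox{for all}\ i\in\Z\}
\end{equation}
for some $E$, some $w\geq0$ and some $\mathcal L\subseteq E^{2w+1}$. In this description $w$ may be enlarged at will. By compactness, a continuous map from $X$ to a finite set depends on only finitely many coordinates. The next lemma collects standard facts; see \cite{lm}.

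\begin{lemma}
Let $(X,\sigma)$ be a shift of finite type.

(i) The system $(X,\sigma^k)$ is a shift of finite type for every $k\geq1$. So are finite products and finite disjoint unions of shifts of finite type, and finite sets equipped with a permutation.

(ii) If $C\subseteq X$ is clopen, then $\bigcap_{i\in\Z}\sigma^{-i}C$ is a shift of finite type.

(iii) If $f$ is a continuous equivariant map from $X$ to a shift of finite type and $y$ is a fixed point of the latter, then $f^{-1}(y)$ is a shift of finite type.

(iv) If $X$ is nonempty, then it has a periodic point.
\end{lemma}

\begin{proof}
For (i), use as alphabets $E^k$, the product of the alphabets, their disjoint union, and the finite set itself. Statement (ii) holds because membership in $C$ depends on finitely many coordinates, and (iii) is the case $C=\{x\ |\ f(x)_0=y_0\}$. For (iv), take $x$ in (\ref{sft}) and choose $j>i+2w$ with $x_{[i,i+2w]}=x_{[j,j+2w]}$. Repeating the word $x_{[i,j-1]}$ gives a periodic point of $X$.
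\end{proof}

The proof of the following result combines two familiar devices, counting words and splicing sequences. For related questions about the systems covered by shifts, see \cite{bff}.

\begin{proposition}
Let $V$ be a module over $R=\Fp[s^{\pm1}]$, and define $\tau:V^*\to V^*$ by $(\tau\kappa)(v)=\kappa(sv)$. Suppose there are a shift of finite type $(X,\sigma)$ and a continuous surjection $f:X\to V^*$ with $f\sigma=\tau f$. Then $V$ is finitely generated over $R$.
\end{proposition}

\begin{proof}
Present $X$ as in (\ref{sft}). For each $v\in V$ there is an integer $w(v)\geq 0$ such that $f(x)(v)$ depends only on $x_{[-w(v),w(v)]}$. Since $f(x)(s^iv)=f(\sigma^ix)(v)$, it follows that
\begin{equation}\label{local}
f(x)(s^iv)\ \mbox{ depends only on }\ x_{[i-w(v),\,i+w(v)]}.
\end{equation}

Suppose that $v_1,\dots,v_r\in V$ are linearly independent over $R$, and enlarge $w$ so that $w\geq w(v_j)$ for all $j$. For $m\geq1$, the $rm$ elements $s^iv_j$ with $0\leq i<m$ are linearly independent over $\Fp$. As $f$ is onto, the functionals $f(x)$ realize all $p^{rm}$ assignments of values to these elements. Thus (\ref{local}) gives $p^{rm}\leq|E|^{m+2w}$, and letting $m\to\infty$ yields $p^r\leq|E|$.

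We may therefore take the independent family $v_1,\dots,v_r$ to be maximal, with $w$ as above. Let $V_0$ be the submodule it generates, and let $K_0\leq V^*$ be the annihilator of $V_0$. Since $V/V_0$ is a torsion $R$-module, each of its elements lies in a finite submodule. Consequently,
\begin{equation}\label{per}
\mbox{the sequence }(\kappa(s^iv))_{i\in\Z}\mbox{ is periodic for all }\kappa\in K_0,\ v\in V.
\end{equation}

Let $x,y\in f^{-1}(K_0)$ satisfy $x_{[-w,w]}=y_{[-w,w]}$. We claim that $f(x)=f(y)$. Let $z$ be the sequence that agrees with $x$ on $(-\infty,w]$ and with $y$ on $[-w,\infty)$. On each interval $[i-w,i+w]$ it agrees with $x$ or with $y$. Hence $z\in X$, and, by (\ref{local}), $f(z)$ annihilates every $s^iv_j$; that is, $f(z)\in K_0$. Now let $v\in V$ be arbitrary. By (\ref{local}), $f(z)(s^iv)$ equals $f(x)(s^iv)$ for all sufficiently negative $i$, and equals $f(y)(s^iv)$ for all sufficiently positive $i$. In view of (\ref{per}), both equalities hold for every $i$. So $f(x)=f(z)=f(y)$, as claimed.

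It follows that $|K_0|\leq|E|^{2w+1}$. Since $K_0=(V/V_0)^*$, the module $V/V_0$ is finite, and $V$ is finitely generated.
\end{proof}

The shifts to which we shall apply this are spaces of homomorphisms. If $\Gamma=N\rtimes\langle t\rangle$ with $t$ of infinite order, and $F$ is a finite group, define a homeomorphism $\sigma$ of $\Hom(N,F)$ by
\begin{equation}\label{sigma}
(\sigma x)(g)=x(tgt^{-1}).
\end{equation}
The next result is due to Silver and Williams \cite{sw} for finitely presented groups. We include the argument to show that type ${\rm FP}_2$ is sufficient.

\begin{proposition}{\rm (Silver and Williams)}
If $\Gamma=N\rtimes\langle t\rangle$ is of type ${\rm FP}_2$, then $(\Hom(N,F),\sigma)$ is a shift of finite type for every finite group $F$.
\end{proposition}

\begin{proof}
By a theorem of R. Bieri and R. Strebel \cite[Theorem A]{bs}, $\Gamma$ is an HNN extension
$$\langle B,t\ |\ t^{-1}dt=\theta(d)\ \mbox{for all}\ d\in D\rangle$$
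with $D\leq B\leq N$ and $B$ finitely generated. Therefore $N$ is generated by the groups $t^iBt^{-i}$, $i\in\Z$, subject only to the relations $t^idt^{-i}=t^{i+1}\theta(d)t^{-i-1}$ for $d\in D$. The set $E=\Hom(B,F)$ is finite. For $x\in\Hom(N,F)$ define $x_i\in E$ by $x_i(b)=x(t^ibt^{-i})$. Then $x\mapsto(x_i)$ is an equivariant homeomorphism onto the set of sequences satisfying $x_i|_D=x_{i+1}\theta$ for all $i$.
\end{proof}

\section{Proof of the main theorem}

We shall work with the following classes, in the notation of \cite{lorensen}.

\begin{definition}{\rm
A group $H$ belongs to $\mathcal A_n$ if $H^q(\hat H,A)\to H^q(H,A)$ is bijective for all $q\leq n$ and all finite $H$-modules $A$.}
\end{definition}

\begin{lemma}{\rm (Serre)}
The following conditions on a group $H$ are equivalent.

(i) $H$ belongs to $\mathcal A_n$.

(ii) For $q\leq n$ and $A$ finite, every class in $H^q(H,A)$ is inflated from a finite group.

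(iii) For $1\leq q\leq n$ and $A$ finite, every class in $H^q(H,A)$ vanishes on a subgroup of finite index.

(iv) Condition (iii) holds for all finite modules of prime exponent.
\end{lemma}

\begin{proof}
The equivalence of (i), (ii) and (iii) is \cite[I.2.6, Exercise 1]{serre}, so we need only deduce (iii) from (iv). Let $U$ have finite index in $H$. By Shapiro's lemma, each class in $H^q(U,\Fp)$ is obtained from a class in $H^q(H,{\rm Coind}_U^H\Fp)$ by restriction followed by a map of coefficients. Hence it vanishes on a subgroup of finite index.

We now show, by induction on $|A|$, that the same is true of each class in $H^q(U,A)$ when $A$ is a finite trivial module. If $A\neq0$, choose $A'<A$ of prime index. The image of the class in the cohomology of $A/A'$ vanishes on a subgroup of finite index. On that subgroup the class comes from the cohomology of $A'$, to which the inductive hypothesis applies. Since every finite $H$-module is trivial over some $U$, (iii) follows.
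\end{proof}

It will be convenient to express vanishing on a subgroup by a change of coefficients. Given an $H$-module $A$ and a homomorphism $x$ from $H$ to a finite group $F$, let $W_x$ be the group of all functions $\eta:F\to A$, with the action
$$(h\eta)(u)=h\cdot\eta(x(h)^{-1}u).$$
We embed $A$ in $W_x$ as the submodule of constant functions.

\begin{lemma}
A class in $H^q(H,A)$ vanishes on $\Ker x$ if and only if its image in $H^q(H,W_x)$ is zero.
\end{lemma}

\begin{proof}
Splitting $F$ into orbits under $x(H)$ expresses $W_x$ as a direct sum of copies of ${\rm Coind}_{\Ker x}^HA$. On each summand, Shapiro's isomorphism identifies the map induced by the constants with restriction to $\Ker x$.
\end{proof}

For a finite $H$-module $A$, the standard cochain complex with coefficients in $A$ is dual to the standard chain complex with coefficients in $A^\vee$. This gives a natural isomorphism
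\begin{equation}\label{dual}
H^q(H,A)\cong\Hom(H_q(H,A^\vee),\mathbb Q/\Z),
\end{equation}
and pointwise convergence makes $H^q(H,A)$ a profinite abelian group. Let $\omega$ denote the action on $A$. For a triple $(F,\rho,c)$ as in the conventions, put
$$X(H,\rho)=\{x\in\Hom(H,F)\ |\ \rho x=\omega\}.$$
This space is compact. The map $x\mapsto x^*c$ from it to $H^q(H,A)$ is continuous, because the value of $x^*c$ on a given cycle involves only finitely many values of $x$. Observe also that, for fixed $A$, $q$ and $d$, there are only finitely many triples with $|F|\leq d$, up to isomorphism.

The next lemma says that goodness always holds in a uniform way.

\begin{lemma}
Let $H\in\mathcal A_n$, let $A$ be a finite $H$-module, and let $q\leq n$. Then there is an integer $d$ such that every class in $H^q(H,A)$ is inflated from a group of order at most $d$.
\end{lemma}

\begin{proof}
Let $S_d$ be the set of classes inflated from groups of order at most $d$. By the preceding remarks $S_d$ is compact, and by hypothesis the sets $S_d$ cover $H^q(H,A)$. Two classes inflated along $x$ and $y$ are both inflated along the quotient map to $H/(\Ker x\cap\Ker y)$, so $S_d\pm S_e\subseteq S_{de}$. By Baire's theorem for compact Hausdorff spaces, some $S_d$ contains a coset of an open subgroup $U$. Then $U\subseteq S_{d^2}$. A transversal for $U$ is finite and so lies in some $S_e$. Hence $H^q(H,A)=S_{d^2e}$.
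\end{proof}

From now on, $\phi$ is an endomorphism of $G$ and $\Gamma=G\ast_\phi$. Let $N$ be the kernel of the map $\Gamma\to\Z$ that kills $G$ and sends $t$ to $1$, so that $\Gamma=N\rtimes\langle t\rangle$. For $i\geq0$ define $\iota_i:G\to N$ by $\iota_i(g)=t^igt^{-i}$. Then $\iota_{i+1}\phi=\iota_i$, and these maps identify $N$ with the direct limit of
$$G\stackrel{\phi}{\to}G\stackrel{\phi}{\to}G\stackrel{\phi}{\to}\cdots;$$
see \cite[Lemma 3.3]{poly}. Since homology commutes with direct limits, (\ref{dual}) shows that, for a class $\beta$ of $N$ with finite coefficients,
\begin{equation}\label{limit}
\beta=0\quad\mbox{if}\quad\iota_i^*\beta=0\ \mbox{ for all }i\geq0.
\end{equation}
If $A$ is a $\Gamma$-module, we write $A_i$ for $A$ regarded as a $G$-module through $\iota_i$. Multiplication by $t^i$ is an isomorphism $A_0\to A_i$.

\begin{lemma}
Let $G\in\mathcal A_n$, let $A$ be a finite $\Gamma$-module, and let $q\leq n$. Then there is an integer $d$ such that every class in $H^q(N,A)$ is inflated from a group of order at most $d$.
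\end{lemma}

\begin{proof}
The modules $A_i$ are isomorphic, so Lemma 3.3 provides one integer $d$ that serves for all the groups $H^q(G,A_i)$. Let $\beta\in H^q(N,A)$, and let $\omega$ be the action of $N$ on $A$. For a triple $(F,\rho,c)$ with $|F|\leq d$, consider the compact sets
$$Y_i=\{y\in\Hom(G,F)\ |\ \rho y=\omega\iota_i,\ \ y^*c=\iota_i^*\beta\}.$$
As there are only finitely many triples, we can choose one for which infinitely many $Y_i$ are nonempty. The continuous map $y\mapsto y\phi$ sends $Y_{i+1}$ into $Y_i$. Hence every $Y_i$ is nonempty, and so is their inverse limit. A point of the limit is a homomorphism $x:N\to F$ with $\rho x=\omega$ and $\iota_i^*(x^*c-\beta)=0$ for all $i$. By (\ref{limit}), $\beta=x^*c$.
\end{proof}

The finiteness hypotheses of the main theorem enter only through the following property.

\begin{definition}{\rm
The endomorphism $\phi$ has {\it property} (S) if $\Hom(N,F)$, with the map (\ref{sigma}), is a shift of finite type for every finite group $F$.}
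\end{definition}

\begin{lemma}
Property (S) holds if $G$ has only finitely many subgroups of each finite index, and in particular if $G$ is finitely generated. It also holds if $\Gamma$ is of type ${\rm FP}_2$.
\end{lemma}

\begin{proof}
In the first case $\Hom(G,F)$ is finite. So $\Hom(N,F)$, an inverse limit of copies of this set, is finite too, and Lemma 2.1(i) applies. The second case is Proposition 2.3.
\end{proof}

We can now bring in the results of Section 2.

\begin{proposition}
Assume that $G\in\mathcal A_n$ and that $\phi$ has property (S). Let $A$ be a finite $\Fp\Gamma$-module and $q\leq n$.

(i) The $\Fp[t^{\pm1}]$-module $H_q(N,A^\vee)$ is finitely generated.

(ii) If $q\geq1$ and $\alpha\in H^q(\Gamma,A)$, then $\Gamma$ has a normal subgroup $\Delta$ of finite index such that $\alpha$ vanishes on $N\cap\Delta$.
\end{proposition}

\begin{proof}
(i). Choose $k\geq1$ so that $s=t^k$ acts trivially on $A$. Put $V=H_q(N,A^\vee)$, and identify $H^q(N,A)$ with $V^*$. Because $s$ acts trivially on the coefficients, the map $\tau$ of Proposition 2.2 is pullback along the automorphism $g\mapsto sgs^{-1}$ of $N$. For the same reason, the action $\omega\in\Hom(N,\Aut(A))$ is fixed by $\sigma^k$.

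The space $X(N,\rho)$ is the fibre over $\omega$ of the equivariant map $\Hom(N,F)\to\Hom(N,\Aut(A))$ induced by $\rho$. By (S) and Lemma 2.1(i),(iii), it is a shift of finite type under $\sigma^k$. Take $d$ from Lemma 3.4, and form the finite disjoint union
$$X=\coprod_{(F,\rho,c),\ |F|\leq d}X(N,\rho),$$
which is again a shift of finite type under $\sigma^k$. Define $f:X\to V^*$ by $f(x)=x^*c$ on the piece indexed by $(F,\rho,c)$. Then $f$ is continuous, $f\sigma^k=\tau f$, and $f$ is onto by Lemma 3.4. Proposition 2.2 shows that $V$ is finitely generated over $\Fp[s^{\pm1}]$, hence over $\Fp[t^{\pm1}]$.

(ii). Let $v_1,\dots,v_r$ generate $V$ over $\Fp[s^{\pm1}]$. The map
$$\kappa\mapsto\big(\kappa(s^iv_1),\dots,\kappa(s^iv_r)\big)_{i\in\Z}$$
is a continuous equivariant injection of $(V^*,\tau)$ into the shift $(\Fp^r)^{\Z}$. The class $\alpha|_N$ is fixed by $\tau$, since it is restricted from $\Gamma$. By Lemma 2.1(iii), the nonempty set $f^{-1}(\alpha|_N)$ is a shift of finite type, so it contains a periodic point.

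In other words, $\alpha|_N=x^*c$ for some $x:N\to F$ with $\sigma^mx=x$, where $m\geq1$. Then $\alpha$ vanishes on $\Ker x$, and $t^m$ normalizes $\Ker x$. The subgroup $(\Ker x)\langle t^m\rangle$ has finite index in $\Gamma$ and meets $N$ in $\Ker x$. Take $\Delta$ to be its normal core.
\end{proof}

Together with Lemma 3.5, the next result contains the main theorem.

\begin{theorem}
If $G\in\mathcal A_n$ and $\phi$ has property (S), then $G\ast_\phi\in\mathcal A_n$. Moreover, $H^q(G\ast_\phi,A)$ is finite for all $q\leq n$ and all finite modules $A$.
\end{theorem}

\begin{proof}
We verify condition (iv) of Lemma 3.1. Let $A$ be a finite $\Fp\Gamma$-module and $\alpha\in H^q(\Gamma,A)$, where $1\leq q\leq n$. Choose $\Delta$ as in Proposition 3.6(ii), let $\pi:\Gamma\to\Gamma/\Delta$ be the quotient map, and put $W=W_\pi$. By Lemma 3.2, applied to $\pi|_N$, the image $\alpha'\in H^q(\Gamma,W)$ of $\alpha$ vanishes on $N$.

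Set $K=H^{q-1}(N,W)$ and $\Gamma_m=N\langle t^m\rangle$ for $m\geq1$. The Lyndon--Hochschild--Serre spectral sequence gives exact sequences
\begin{equation}\label{wang}
0\to H^1(\langle t^m\rangle,K)\to H^q(\Gamma_m,W)\to H^q(N,W)^{\langle t^m\rangle}\to0,
\end{equation}
compatible with restriction from $\Gamma$ to $\Gamma_m$. Thus $\alpha'$ lies in $H^1(\langle t\rangle,K)$. Evaluating derivations at $t^m$ identifies $H^1(\langle t^m\rangle,K)$ with $K/(t^m-1)K$, and restriction from $\langle t\rangle$ becomes multiplication by $1+t+\cdots+t^{m-1}$.

We have $K=V^*$, where $V=H_{q-1}(N,W^\vee)$ is a Noetherian $\Fp[t^{\pm1}]$-module by Proposition 3.6(i). The kernels of the maps $(t-1)^j$ on $V$ therefore stabilize. So do their annihilators, which are the subgroups $(t-1)^jK$. Choose a power $m$ of $p$ with $(t-1)^{m-1}K=(t-1)^mK$. In characteristic $p$,
$$1+t+\cdots+t^{m-1}=(t-1)^{m-1}\quad\mbox{and}\quad t^m-1=(t-1)^m.$$
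Hence the restriction $H^1(\langle t\rangle,K)\to H^1(\langle t^m\rangle,K)$ is zero, and $\alpha'$ vanishes on $\Gamma_m$. By Lemma 3.2, $\alpha$ vanishes on $\Gamma_m\cap\Delta$, which has finite index. This proves that $\Gamma\in\mathcal A_n$.

For the last assertion, the long exact sequence allows us to assume that $A$ has prime exponent. Consider (\ref{wang}) with $m=1$ and with $A$ in place of $W$. Its outer terms are dual to the kernel of $t-1$ on $H_{q-1}(N,A^\vee)$ and the cokernel of $t-1$ on $H_q(N,A^\vee)$. Both are finite by Proposition 3.6(i).
\end{proof}

We record some special cases. The first includes the main theorem of \cite{poly} and the result of \cite{def} mentioned in the introduction.

\begin{corollary}
The following groups are good.

(i) Every group obtained by finitely many successive ascending HNN extensions from a virtually poly-(finitely generated free) group or from a virtually compact special group.

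(ii) Every finitely generated group $G\ast_\phi$ with $G$ free of arbitrary rank and $\phi$ injective.

(iii) Every group of type ${\rm FP}_2$ having a good normal subgroup with infinite cyclic quotient.
\end{corollary}

\begin{proof}
The initial groups in (i) are finitely generated, and they are good by \cite[Section 2]{lorensen} and \cite[Section 3]{mz}, respectively. In (ii), $G$ is good, and $G\ast_\phi$ is finitely presented by the coherence theorem of M. Feighn and M. Handel \cite{fh}. Statement (iii) is the case where $\phi$ is an automorphism.
\end{proof}

\section{A criterion and a counterexample}

If $\Gamma=G\ast_\phi$ satisfies a stronger finiteness condition, periodic points can be found for one class at a time, with no assumption on $G$. Classes of degree one with finite coefficients always vanish on a subgroup of finite index. So the following theorem and Lemma 3.1 give part (i) of the second theorem in the introduction.

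\begin{theorem}
Suppose $\Gamma=G\ast_\phi$ is of type ${\rm FP}_n$, where $n\geq2$. Let $A$ be a finite $\Gamma$-module and $\alpha\in H^n(\Gamma,A)$. Then $\alpha$ vanishes on a subgroup of finite index in $\Gamma$ if and only if $\iota_0^*\alpha$ vanishes on a subgroup of finite index in $G$.
\end{theorem}

\begin{proof}
Necessity is clear. Conversely, suppose $\iota_0^*\alpha$ vanishes on the kernel of a homomorphism $y_0$ from $G$ to a finite group $F$. Put
$$Y_i=\{y\in\Hom(G,F)\ |\ \iota_i^*\alpha\ \mbox{vanishes on}\ \Ker y\}.$$
Inner automorphisms act trivially on $H^n(\Gamma,A)$, so the isomorphism $t^i:A_0\to A_i$ carries $\iota_0^*\alpha$ to $\iota_i^*\alpha$. Hence $y_0\in Y_i$ for all $i$.

Let $W$ be the finite abelian group of functions $F\to A$. By Lemma 3.2, $Y_i$ is the projection of the set of pairs $(y,b)\in\Hom(G,F)\times W^{G^{n-1}}$ such that the coboundary of $b$, computed in the module $W_y$ formed from $A_i$, is a fixed cocycle representing $\iota_i^*\alpha$. That set is closed, so $Y_i$ is compact. Composition with $\phi$ maps $Y_{i+1}$ into $Y_i$. Passing to the inverse limit and using (\ref{limit}), we find that
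\begin{equation}\label{exists}
\alpha\ \mbox{has zero image in}\ H^n(N,W_x)\ \mbox{for some}\ x\in\Hom(N,F).
\end{equation}

Take a free $\Z\Gamma$-resolution $(Q_*,\partial)$ of $\Z$ in which $Q_{n-1}$ and $Q_n$ have finite bases $e_1,\dots,e_r$ and $e'_1,\dots,e'_{r'}$. Represent $\alpha$ by a cocycle $a:Q_n\to A\subseteq W$. Let $t$ act on $W$ through its action on values, and define
$$\Omega=\{(x,b)\ |\ x\in\Hom(N,F),\ b\in\Hom_N(Q_{n-1},W_x)\},$$
$$\sigma(x,b)=(\sigma x,b'),\quad\mbox{where}\quad b'(\xi)=t^{-1}b(t\xi).$$
This pair lies in $\Omega$, since for $g\in N$ and $u\in F$ we have
$$b'(g\xi)(u)=t^{-1}\cdot b(tgt^{-1}\cdot t\xi)(u)=g\cdot b'(\xi)\big(x(tgt^{-1})^{-1}u\big).$$
The elements $t^ie_j$ form a $\Z N$-basis of $Q_{n-1}$. Hence the coordinates $t^{-i}b(t^ie_j)$ identify $(\Omega,\sigma)$ with the product of $\Hom(N,F)$ and the shift $(W^r)^{\Z}$. By Proposition 2.3, this makes $\Omega$ a shift of finite type.

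For fixed $\xi$, the element $b(\xi)$ depends on finitely many of these coordinates and finitely many values of $x$. Therefore
$$C=\{(x,b)\in\Omega\ |\ b(\partial e'_l)=a(e'_l)\ \mbox{for}\ 1\leq l\leq r'\}$$
is clopen. Now $\sigma^i(x,b)\in C$ exactly when $b\partial$ and $a$ agree on all the $t^ie'_l$. Thus $\bigcap_i\sigma^{-i}C$ is the set of pairs with $b\partial=a$, and it is nonempty by (\ref{exists}). By Lemma 2.1(ii),(iv), it contains a pair $(x,b)$ fixed by $\sigma^m$ for some $m\geq1$.

The subgroup $\Delta=(\Ker x)\langle t^m\rangle$ then has finite index in $\Gamma$. The map $b_1:Q_{n-1}\to A$ given by $b_1(\xi)=b(\xi)(1)$ commutes with $\Ker x$ and with $t^m$, and $b_1\partial=a$. So $\alpha$ vanishes on $\Delta$.
\end{proof}

To show that finite generation of $G\ast_\phi$ does not suffice in the main theorem, we shall build a group from a shift that has no periodic points. The construction requires an auxiliary group. Recall that a group is {\it acyclic} if its integral homology is zero in all positive degrees; such a group is perfect.

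\begin{lemma}
There is a finitely generated acyclic group $P$ with an infinite cyclic subgroup $C$ such that, for every $m\geq1$, the double $P^m\ast_CP^m$ along the diagonal copy of $C$ is good.
\end{lemma}

\begin{proof}
Writing $[u,v]=uvu^{-1}v^{-1}$, let $P=\langle a,b\ |\ r_1,r_2\rangle$, where
$$r_1=a\prod_{i=1}^{100}[a^i,b^i],\qquad r_2=b\prod_{i=101}^{200}[b^i,a^i].$$
No ordered pair of consecutive syllables occurs twice among the cyclic words $r_1^{\pm1},r_2^{\pm1}$. A piece thus has at most three syllables, and so has length at most $600$, whereas both relators have length exceeding $20000$. The presentation therefore satisfies $C'(1/6)$, and neither relator is a proper power. By small cancellation theory \cite{ls}, the presentation complex is aspherical, $P$ is torsion-free and hyperbolic, and $a\neq1$. The matrix of exponent sums is the identity, so $P$ is acyclic. Put $C=\langle a\rangle$.

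Finitely presented $C'(1/6)$ groups are virtually compact special, by the theorems of D. Wise \cite{wise} and I. Agol \cite{agol}. Hence $P$ is good \cite[Section 3]{mz}. Since $P$ is of type ${\rm FP}_\infty$, Serre's extension theorem, in the form \cite[Theorem 2.5]{lorensen}, shows that $P^m$ is good.

Furthermore, a subgroup $P_0$ of finite index in $P$ embeds in a right-angled Artin group \cite{hw}. Such groups are residually torsion-free nilpotent \cite{dk}, and so residually $p$ for every prime $p$. A generator of $C\cap P_0$ therefore has images of order divisible by any prescribed integer in finite quotients of $P_0$. Consequently $P$ induces the full profinite topology on $C$. By projecting to a factor, we see that $P^m$ does likewise on the diagonal copy.

Finally, the double of a good group along a good subgroup on which it induces the full profinite topology is good, by \cite[Corollary 3.2 and Proposition 3.3]{lorensen}.
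\end{proof}

The commutator argument for finite generation in the proof below is a well-known one; compare H. Matui's treatment of topological full groups \cite{matui}.

\begin{theorem}
There is a good group $G$ with an automorphism $\phi$ such that $\Gamma=G\ast_\phi$ is finitely generated, $\hat\Gamma\cong\hat{\Z}$, and $H^2(\Gamma,\Fp)\neq0$ for every prime $p$. In particular, $\Gamma\notin\mathcal A_2$.
\end{theorem}

\begin{proof}
Take $P$ and $C$ from Lemma 4.2. Let $X\subseteq\{0,1\}^{\Z}$ be a nonempty closed set with $\sigma X=X$ that contains no periodic point, for example a Sturmian shift. Let $L$ be the group of locally constant functions $X\to P$, and regard $C$ as a group of constant functions. The automorphism $\psi(\lambda)=\lambda\circ\sigma$ of $L$ fixes $C$ pointwise, so it induces an automorphism $\phi$ of
$$G=L\ast_CL.$$
With $\Lambda=L\ast_\psi$, we have
\begin{equation}\label{amalgam}
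\Gamma=\Lambda\ast_{C\times\langle t\rangle}\Lambda.
\end{equation}
For a clopen set $U\subseteq X$, let $L_U$ consist of the functions that are trivial outside $U$, and let $P_U\leq L_U$ consist of those that are also constant on $U$.

First we show that $\Gamma$ is finitely generated. We have $t^{-1}P_Ut=P_{\sigma^{-1}U}$ and, since $P$ is perfect, $[P_U,P_{U'}]=P_{U\cap U'}$. Put $U_j=\{x\in X\ |\ x_0=j\}$. Then the subgroup generated by $t$, $P_{U_0}$ and $P_{U_1}$ contains $P_U$ for every cylinder set $U$, and so equals $\Lambda$. Thus $\Lambda$ is finitely generated, and by (\ref{amalgam}) so is $\Gamma$.

Next we examine a homomorphism $\epsilon$ from $L$ to a finite group $F$. Let $S(\epsilon)$ be the set of points $x\in X$ such that $\epsilon(L_U)\neq1$ for every clopen neighbourhood $U$ of $x$. Each $L_U$ is a directed union of finite powers of $P$, hence perfect. Disjoint clopen neighbourhoods of $r$ points of $S(\epsilon)$ therefore yield $r$ nontrivial perfect subgroups of $F$ that commute with one another. Such subgroups must be distinct, so $S(\epsilon)$ is finite.

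If $\lambda\in L$ is trivial on $S(\epsilon)$, its support is a clopen set that can be partitioned into finitely many clopen sets $U$ with $\epsilon(L_U)=1$. Hence $\epsilon(\lambda)=1$. It follows that $\epsilon$ factors through the surjective restriction map $L\to P^S$ for every finite set $S\supseteq S(\epsilon)$.

If $\epsilon$ extends to $\Lambda$, then $S(\epsilon)$ is invariant under $\sigma$. Being finite, it must be empty, and so $\epsilon$ is trivial. Thus every homomorphism from $\Gamma$ to a finite group kills both copies of $L$, which shows that $\hat\Gamma\cong\hat{\Z}$. In particular $H^2(\hat\Gamma,\Fp)=0$. On the other hand, (\ref{amalgam}) gives an exact sequence
$$H^1(\Lambda,\Fp)\oplus H^1(\Lambda,\Fp)\to H^1(C\times\langle t\rangle,\Fp)\to H^2(\Gamma,\Fp).$$
Since $L$ is perfect, every homomorphism $\Lambda\to\Fp$ kills $C$. So the first map is not onto, and $H^2(\Gamma,\Fp)\neq0$.

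It remains to prove that $G$ is good. Let $A$ be a finite $G$-module. By the above, there is a nonempty finite set $S\subseteq X$ such that both copies of $L$ act on $A$ through $P^S$. Restriction to $S$ maps $C$ isomorphically onto its diagonal copy, so $A$ is a module over the quotient $D=P^S\ast_CP^S$ of $G$. The kernel of $L\to P^S$ is a directed union of finite powers of $P$, and is therefore acyclic. It acts trivially on $A$, so the Lyndon--Hochschild--Serre spectral sequence shows that $H^*(P^S,A)\to H^*(L,A)$ is bijective for each copy of $L$. Comparing the Mayer--Vietoris sequences of $D$ and $G$ by the five lemma, we conclude that $H^*(D,A)\to H^*(G,A)$ is bijective. As $D$ is good by Lemma 4.2, every class in $H^*(G,A)$ is inflated from a finite group. By Lemma 3.1, $G$ is good.
\end{proof}

\end{document}
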